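\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\K}{\mathcal K}
\newcommand{\CC}{\mathcal C}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\Ped}{\operatorname{Ped}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Simple inductive limits of continuous-trace algebras]
{A direct proof of the classification of simple inductive limits of
continuous-trace C*-algebras with spectrum $[0,1]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
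An elementary proof is given of the theorem of Elliott and Ivanescu which
classifies the non-unital separable simple inductive limits of continuous-trace
C*-algebras with spectrum $[0,1]$, or a disjoint union of such intervals.
Homomorphisms are classified along the way. The proof uses no earlier
classification theorem, and it avoids semiprojectivity, the Thomsen--Li theorem
and the Cuntz semigroup.
\end{abstract}

\maketitle

\section{Introduction}

To classify simple C*-algebras beyond real rank zero, one must add traces to
K-theory. If there is no approximate unit of projections, one must also record
the norms of the traces. Inductive limits of continuous-trace C*-algebras with
spectrum $[0,1]$ are among the simplest algebras for which both additions are
needed.

Unital simple inductive limits of interval algebras (AI algebras) were classified
by Elliott \cite{Ell}, and certain of their hereditary subalgebras by I.~Stevens
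\cite{Ste}. Elliott and Ivanescu \cite[Theorem 3.1]{EI} extended this to the class
in the title. They first replace the building blocks by special, weakly
semiprojective ones. They then create gaps between the dimension functions of
successive blocks, pull the invariant back to the finite stages, and perturb
eigenvalue patterns supplied by the Thomsen--Li theorem \cite{Tho,Li}.

Two shorter routes have appeared since, each resting on substantial theorems.
One combines classification by the Cuntz semigroup \cite{CE,CES,Rob} with the
computation of that semigroup in the simple case \cite{BPT,ERS}. The other
combines Elliott's classification with strict comparison and with the theorem of
Coward, Elliott and Ivanescu on Hilbert modules in stable rank one
\cite[Theorem 3]{CEI}. For this kind of reduction to the unital case see also
\cite[Theorem 3.3]{BT} and \cite{IR}.

The present article keeps the outline of the second route, but replaces its
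ingredients by short direct arguments. The simplification has three sources.

First, after stabilization every building block is $C(Y)\otimes\K$ with
$Y\subseteq[0,1]$ compact, so a map out of it is essentially one self-adjoint
element. We map the blocks of one algebra straight into the other algebra. No
diagram of invariants has to be pulled back, and the connecting maps need not be
injective.

Second, the self-adjoint element required for the Existence Theorem is given by
an explicit formula, (\ref{eq:h}) below. This takes the place of the Thomsen--Li
approximation.

Third, the non-stable part of the invariant is used just once, after all
finite-stage constructions of maps are over. It serves to move a homomorphism into
the right corner by unitaries. The dimension functions of the blocks never appear.

The theorems themselves are not new, and several ideas are borrowed. The division
into existence and uniqueness is Elliott's, and the matching of ordered
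eigenvalues goes back to \cite{Ell,Tho92}. Building an element from a chain of
positive contractions, each a unit for the next, comes from the proof of
\cite[Theorem 4.1]{CE}. There the chain is obtained from Hilbert modules, while
here it is written down. Lemma \ref{lem:corner} and the Cauchy sequence argument
after it are variants of \cite[Lemma 2 and Proposition 1]{CES}, which derive from
\cite{CEI}. Apart from textbook facts, we quote only the Dixmier--Douady theorem,
permanence of stable rank one, and Elliott's intertwining argument.

\section{The invariant}

Let $\CC$ be the class of non-zero simple C*-algebras which are inductive limits
of sequences of separable continuous-trace C*-algebras, each with spectrum a
disjoint union of copies of $[0,1]$. Throughout, $A,B\in\CC$ and
\[
E=A\otimes\K,\qquad F=B\otimes\K,
\]
where $\K$ is the algebra of compact operators on $\ell^2$. We identify $A$ with
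$A\otimes e_{11}\subseteq E$, and similarly for $B$. The unitization of $D$ is
written $D^\sim$.

Let $T^+A$ be the cone of densely finite lower semicontinuous traces on $A$, with
the topology of pointwise convergence on the Pedersen ideal $\Ped(A)$. Let
$\Aff T^+A$ be the ordered space of continuous linear real functions on this cone.
The inclusion $A\subseteq E$ identifies the $K_0$-groups and the cones of traces.
A self-adjoint $x\in\Ped(E)$ defines the function $\wh x(\tau)=\tau(x)$, and
$g\in K_0(A)$ defines $\wh g$ in the same way. For functions on $T^+A$, a strict
inequality means strict inequality at every non-zero trace. By simplicity,
$\wh x>0$ if $x\ge0$ and $x\neq0$.

The algebra $E$ has non-zero projections (Lemma \ref{lem:blocks}). If $q$ is one
of them, then $\{\tau:\tau(q)=1\}$ is a compact base of $T^+A$, which restriction
identifies with the tracial state space of $qEq$. We give $\Aff T^+A$ the supremum
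norm over this base. Different choices of $q$ give equivalent norms. By
compactness, $f>0$ if and only if $f\ge\gamma\wh q$ for some $\gamma>0$. For
self-adjoint $x\in qEq$ we have $|\wh x|\le\|x\|\,\wh q$, and by the Hahn--Banach
theorem these functions $\wh x$ are dense in $\Aff T^+A$.

The stable part of the invariant consists of $K_0(A)$, $\Aff T^+A$ and the map
$g\mapsto\wh g$. The non-stable part is, as in \cite{EI}, the closed set
\[
\Aff'A=\overline{\{\wh a: a\in\Ped(A),\ 0\le a\le1\}}\subseteq\Aff T^+A .
\]

\begin{definition}
A \emph{compatible pair} $\alpha=(\alpha_0,\alpha_T)$ from $A$ to $B$ consists of
a non-zero positive homomorphism $\alpha_0:K_0(A)\to K_0(B)$ and a positive linear
map $\alpha_T:\Aff T^+A\to\Aff T^+B$ such that
$\alpha_T(\wh g)=\wh{\alpha_0(g)}$ for all $g\in K_0(A)$.
\end{definition}

The class of a non-zero projection $q$ is an order unit, so $\alpha_0[q]\ne0$.
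Hence $\alpha_T$ is bounded, and $f>0$ implies $\alpha_T(f)>0$. A non-zero
homomorphism from $A$ or $E$ into $F$ induces a compatible pair. Approximately
unitarily equivalent homomorphisms induce the same pair; for traces, use lower
semicontinuity in both directions.

\section{The results}

The main result is the isomorphism theorem of \cite{EI}.

\begin{theorem}\label{thm:iso}
Let $A,B\in\CC$ be non-unital. Suppose that
\begin{enumerate}
\item $\alpha_0:K_0(A)\to K_0(B)$ is an order preserving group isomorphism;
\item $\alpha_T:\Aff T^+A\to\Aff T^+B$ is an isomorphism of ordered vector spaces
with $\alpha_T(\Aff'A)=\Aff'B$;
\item $\alpha_T(\wh g)=\wh{\alpha_0(g)}$ for all $g\in K_0(A)$.
\end{enumerate}
Then $(\alpha_0,\alpha_T)$ is induced by an isomorphism $A\to B$.
\end{theorem}

In \cite{EI}, condition (2) is printed with an inclusion in place of the equality.
The conclusion forces equality, and with inclusion alone the statement is false
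(Section \ref{sec:example}). The next theorem says what the inclusion does give.

\begin{theorem}\label{thm:hom}
Let $A,B\in\CC$ be non-unital, with $B\not\cong\K$. A compatible pair $\alpha$ is
induced by a homomorphism $A\to B$ if and only if
$\alpha_T(\Aff'A)\subseteq\Aff'B$. This homomorphism is unique up to approximate
unitary equivalence, with unitaries in $B^\sim$.
\end{theorem}

The range of the invariant, a separate result of \cite{EI}, is not considered here.

\section{Building blocks with spectrum in $[0,1]$}

\begin{lemma}\label{lem:blocks}
The algebra $E$ is the closure of an increasing union of subalgebras
$E_n\cong C(Y_n)\otimes\K$, with $Y_n\subseteq[0,1]$ compact, such that each
non-zero projection of $\bigcup_n E_n$ is full in $E_m$ for all large $m$.
\end{lemma}

\begin{proof}
By the Dixmier--Douady theorem \cite[Chapter 10]{Dix}, a separable
continuous-trace algebra whose spectrum $\Omega$ has $H^3(\Omega;\mathbb Z)=0$ is
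stably isomorphic to $C_0(\Omega)$. So the stabilized blocks have images
$C_0(\Omega_n)\otimes\K$ in $E$, with $\Omega_n$ closed in a disjoint union of
intervals. After dropping some terms, the first image contains a projection
$p\ne0$. Let $E_n$ be the ideal generated by $p$ in the $n$th image. Its spectrum
$\{t\in\Omega_n:p(t)\ne0\}$ is compact, so it lies in finitely many intervals and
embeds in $[0,1]$. The closure of $\bigcup E_n$ is a non-zero ideal of $E$, hence
equals $E$. In the same way, the ideals generated in the $E_m$ by any other
non-zero projection have dense union. One of them therefore contains $p$.
\end{proof}

Fix such subalgebras $E_n\subseteq E$ and $F_m\subseteq F$, and identify $C(Y_n)$
with $C(Y_n)\otimes e_{11}$. Every projection of $E$ is equivalent to one in
$\bigcup E_n$, and $E$ has an approximate unit of such projections. Complex vector
bundles of constant rank over a compact subset of $\mathbb R$ are trivial. So a
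projection $q\in E_n$ is determined up to equivalence by its rank function, and
$qE_nq$ is a finite direct sum of algebras $M_N(C(Y))$ with $Y\subseteq[0,1]$
compact.

These algebras $C(Y)$ have stable rank one. This property passes to inductive
limits, and a C*-algebra has it exactly when its stabilization does \cite{Rie}.
Hence $A,B,E,F$ have stable rank one. We use two standard consequences, for $D$
any of these algebras.
\begin{itemize}
\item[(R1)] Every $z\in D$ is a limit of elements $w|z|$ with $w\in D^\sim$
unitary.
\item[(R2)] Projections of $D$ with the same $K_0$-class are equivalent, and every
partial isometry of $D$ extends to a unitary of $D^\sim$.
\end{itemize}

\begin{lemma}\label{lem:stage}
Let $q\in E_n$ be a non-zero projection.
\begin{enumerate}
\item If $x\in qE_nq$ is self-adjoint and $\wh x>0$, then for all large $m$ we have
$\Tr x(t)>0$ at every $t\in Y_m$.
\item If $E\not\cong\K$, then $\min_{t\in Y_m}\rank q(t)\to\infty$ as
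$m\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let points $t_m\in Y_m$ be given for infinitely many $m$. For large $m$ we have
$q(t_m)\ne0$. Along a free ultrafilter, the normalized traces at $t_m$ converge on
$\bigcup_m qE_mq$ and define a tracial state of $qEq$. It is strictly positive on
$x$, so $\Tr x(t_m)\le0$ cannot hold for all these $m$. This proves (1).

If $\rank q(t_m)=N$ for all these $m$, the evaluations themselves converge to a
unital homomorphism $qEq\to M_N$. Being simple, $qEq$ is then a matrix algebra,
and $E\cong\K$. This proves (2).
\end{proof}

For self-adjoint $x\in M_N(C(Y))$, let $\lambda_1(x)\ge\dots\ge\lambda_N(x)$ be its
eigenvalue functions. By Weyl's inequality they are continuous, and
$\|\lambda_l(x)-\lambda_l(x')\|\le\|x-x'\|$. The following fact is well known.

\begin{lemma}\label{lem:diag}
If $Y\subseteq[0,1]$ is compact, every self-adjoint $x\in M_N(C(Y))$ is
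approximately unitarily equivalent to $\diag(\lambda_1(x),\dots,\lambda_N(x))$.
\end{lemma}

\begin{proof}
Extend $x$ to $[0,1]$. By Weyl's inequality it suffices to treat a dense set of
elements $x$. The Hermitian matrices with a multiple eigenvalue form a smooth image
of a manifold of dimension $N^2-3$: choose a plane, an eigenvalue on it, and a
Hermitian operator on its complement. So if $x$ is smooth, the path $x+c$ avoids
them for almost every constant Hermitian $c$. The eigenspaces of $x+c$ then form
$N$ line bundles over $[0,1]$. These are trivial, so $x+c$ can be diagonalized
exactly.
\end{proof}

\begin{lemma}\label{lem:cut}
Let $Y\subseteq[0,1]$ be compact and $\delta>0$. Then $Y$ has a finite partition
into clopen pieces $Z$, each satisfying
$[s,s']\subseteq Z\subseteq[s-\delta,s'+\delta]$ for some $s\le s'$.
\end{lemma}

\begin{proof}
Choose a finite subset of $[-1,2]\setminus Y$ which contains $-1$ and $2$ and has
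distance less than $\delta/2$ from every point of $[-1,2]\setminus Y$. The pieces
are the non-empty sets $Z=Y\cap(r,r')$, where $r<r'$ are consecutive points of this
subset. If $r'-r\ge\delta$, take $[s,s']=[r+\delta/2,r'-\delta/2]$. Otherwise let
$s=s'$ be any point of $Z$.
\end{proof}

For each piece $Z$, choose points $s=s_0<s_1<\dots<s_k=s'$ with steps at most
$\delta$, where $k=0$ if $s=s'$. For $1\le j\le k$ let $g_j$ be the function on
$\mathbb R$ which is $0$ up to $s_{j-1}$, is $1$ from $s_j$ on, and is linear in
between. Put $g_0=1$ and $g_{k+1}=0$. By restriction we also view the $g_j$ as
elements of $C(Z)\subseteq C(Y)$. The differences $g_j-g_{j+1}$, $0\le j\le k$,
form a partition of unity on $Z$. The $j$th one equals $1$ at $s_j$ and vanishes at
the points of $Z$ farther than $\delta$ from $s_j$. In particular it is non-zero,
so if $Y=Y_n$ and $\alpha$ is a compatible pair, then
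\begin{equation}\label{eq:strict}
\alpha_T(\wh{g_0})>\alpha_T(\wh{g_1})>\dots>\alpha_T(\wh{g_{k+1}})=0 .
\end{equation}

\section{The Existence Theorem}

In this section and the next, $\alpha$ is a compatible pair from $A$ to $B$.

\begin{definition}\label{def:tend}
A sequence of homomorphisms $\varphi_\nu:E_n\to F$ \emph{tends to} $\alpha$ if, for
every projection $e\in E_n$ and every self-adjoint $x\in eE_ne$,
\[
[\varphi_\nu(e)]=\alpha_0[e]\ \text{ for all large }\nu,
\qquad\text{and}\qquad
\wh{\varphi_\nu(x)}\to\alpha_T(\wh x).
\]
\end{definition}

This property passes to restrictions to earlier blocks. The class of $e$ depends
only on its rank function, and the value at $x$ of a trace on $E_n$ depends only on
the function $t\mapsto\Tr x(t)$. So it is enough to test elements of $C(Y_n)$.
Moreover, countably many tests suffice, because
$|\wh{\varphi_\nu(f)}|\le\|f\|\,\wh{\varphi_\nu(1_{Y_n})}$ for real
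$f\in C(Y_n)$.

\begin{theorem}\label{thm:exist}
If $F\not\cong\K$, then for each $n$ some sequence of homomorphisms $E_n\to F$
tends to $\alpha$.
\end{theorem}

\begin{proof}
Put $Y=Y_n$. It suffices to construct the maps on $C(Y)$. Indeed, given
$\varphi:C(Y)\to F$, we may compose $\varphi\otimes\id_\K$ with the isomorphism
$F\otimes\K\to F$ coming from $\K\otimes\K\cong\K$, and this does not alter classes
or traces.

Fix $\delta>0$ and cut $Y$ as in Lemma \ref{lem:cut}. Choose mutually orthogonal
projections $q_Z$ in some $F_m$ with $[q_Z]=\alpha_0[1_Z]$. We shall define
$\varphi$ as a sum of unital homomorphisms $C(Z)\to q_ZFq_Z$.

Fix $Z$, and put $c_0=q=q_Z$ and $c_{k+1}=0$. By (\ref{eq:strict}) and density,
after increasing $m$ we can find self-adjoint $c_1,\dots,c_k\in qF_mq$ and
$\gamma>0$ with
\[
|\wh{c_j}-\alpha_T(\wh{g_j})|\le\frac{\delta}{k}\,\wh q\quad(1\le j\le k),
\qquad
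\wh{c_j}-\wh{c_{j+1}}>\gamma\,\wh q\quad(0\le j\le k).
\]
By both parts of Lemma \ref{lem:stage}, after increasing $m$ again, the continuous
functions $W_j(t)=\Tr c_j(t)$ on the spectrum of $F_m$ satisfy
\begin{equation}\label{eq:gap}
W_j-W_{j+1}\ge\gamma\rank q\ge1\qquad(0\le j\le k).
\end{equation}
On a summand $M_N(C(X))$ of $qF_mq$ we have $W_0=N$, and so $0\le W_j\le N$. Let
$\rho(r)=\min(1,\max(0,r))$, and on each summand define
\begin{equation}\label{eq:h}
\begin{aligned}
h_j&=\diag\bigl(\rho(W_j),\,\rho(W_j-1),\,\dots,\,\rho(W_j-N+1)\bigr),\\
h&=s_0q+\sum_{j=1}^k(s_j-s_{j-1})h_j .
\end{aligned}
\end{equation}
Then $\Tr h_j=W_j$, so $\wh{h_j}=\wh{c_j}$. By (\ref{eq:gap}), at each point and in
each diagonal position, the entries of $h_1,\dots,h_k$ read
$1,\dots,1,\theta,0,\dots,0$ with $0\le\theta\le1$. Therefore the spectrum of $h$
in $qFq$ lies in $[s,s']\subseteq Z$, and $g_j(h)=h_j$. Put $\varphi(f)=f(h)$ for
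$f\in C(Z)$. Then $\wh{\varphi(g_j)}=\wh{c_j}$.

Let $f\in C(Y)$ be real, with modulus of continuity $\omega$. On $Z$ it is within
$\omega(\delta)$ of $f(s_0)g_0+\sum_{j=1}^k(f(s_j)-f(s_{j-1}))g_j$. Summing over
the pieces, we obtain
\[
|\wh{\varphi(f)}-\alpha_T(\wh f)|
\le\bigl(2\omega(\delta)+2\delta\|f\|\bigr)\,\alpha_T(\wh{1_Y}).
\]
A clopen set $U\subseteq Y$ is a union of pieces once $\delta$ is less than the
distance from $U$ to $Y\setminus U$, and then $[\varphi(1_U)]=\alpha_0[1_U]$.
Letting $\delta\to0$ gives the required sequence.
\end{proof}

\section{The Uniqueness Theorem}

\begin{theorem}\label{thm:unique}
If two sequences $\varphi_\nu,\psi_\nu:E_n\to F$ tend to $\alpha$, then there are
unitaries $u_\nu\in F^\sim$ with
$\|u_\nu\varphi_\nu(x)u_\nu^*-\psi_\nu(x)\|\to0$ for all $x\in E_n$.
\end{theorem}

\begin{proof}
Put $Y=Y_n$, and let $\iota\in C(Y)$ be the coordinate function. Fix $\delta>0$ and
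cut $Y$ as in Lemma \ref{lem:cut}. By (\ref{eq:strict}), for all large $\nu$ the
maps $\varphi=\varphi_\nu$ and $\psi=\psi_\nu$ satisfy, on every piece $Z$,
\[
[\varphi(1_Z)]=[\psi(1_Z)],\qquad
\wh{\varphi(g_{j+1})}<\wh{\psi(g_j)},\qquad
\wh{\psi(g_{j+1})}<\wh{\varphi(g_j)}\qquad(1\le j<k).
\]
Conjugating both maps and using (R2), we may assume that
$\varphi(1_Z)=\psi(1_Z)=q_Z\in F_m$ for all $Z$.

Fix $Z$. After increasing $m$, approximate $\varphi(\iota1_Z)$ and
$\psi(\iota1_Z)$ within $\delta$ by self-adjoint $a,b\in q_ZF_mq_Z$ whose spectra
in this corner lie in $[s-\delta,s'+\delta]$. If the approximation is close enough,
the strict inequalities persist for $g_j(a)$ and $g_j(b)$. By Lemma
\ref{lem:stage}(1) we may increase $m$ so that, at every point $t$,
\begin{equation}\label{eq:interlace}
\Tr g_{j+1}(a(t))<\Tr g_j(b(t)),\qquad
\Tr g_{j+1}(b(t))<\Tr g_j(a(t))\qquad(1\le j<k).
\end{equation}

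We claim that $|\lambda_l(a(t))-\lambda_l(b(t))|\le5\delta$ for all $l$ and $t$.
Suppose, say, that $\lambda_l(a(t))>\lambda_l(b(t))+5\delta$. The interval between
these two numbers meets $[s,s']$ in an interval longer than $3\delta$. Hence
$\lambda_l(b(t))\le s_{j-1}$ and $s_{j+1}\le\lambda_l(a(t))$ for some $1\le j<k$.
Then $\Tr g_{j+1}(a(t))\ge l>\Tr g_j(b(t))$, contrary to (\ref{eq:interlace}).

By the claim and Lemma \ref{lem:diag}, there is a unitary $u_Z\in q_ZF_mq_Z$ with
$\|u_Zau_Z^*-b\|<6\delta$. The unitary $u=\sum u_Z+(1-\sum q_Z)$ satisfies
\[
u\varphi(1_Y)u^*=\psi(1_Y),\qquad \|u\varphi(\iota)u^*-\psi(\iota)\|<8\delta .
\]
Let $\delta\to0$ slowly as $\nu\to\infty$. Since $1_Y$ and $\iota$ generate $C(Y)$,
we get unitaries $u_\nu$ which have the required property on $C(Y)$ and, for large
$\nu$, carry $\varphi_\nu(1_Y)$ to $\psi_\nu(1_Y)$. For fixed $r$ and large $\nu$,
\[
\sum_{i=1}^r\psi_\nu(1_Y\otimes e_{i1})\,u_\nu\,\varphi_\nu(1_Y\otimes e_{1i})
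\]
is then a partial isometry. Its unitary extensions (R2) have the required property
on $C(Y)\otimes M_r$. Finally let $r\to\infty$ slowly.
\end{proof}

\section{The stable part of the invariant}

\begin{prop}\label{prop:stable}
If $F\not\cong\K$, every compatible pair $\alpha$ is induced by a homomorphism
$\Phi:E\to F$, unique up to approximate unitary equivalence.
\end{prop}

\begin{proof}
Uniqueness is Theorem \ref{thm:unique} for constant sequences.

By Theorem \ref{thm:exist} and a diagonal choice, there are maps
$\varphi_\nu:E_\nu\to F$ whose restrictions tend to $\alpha$ on every $E_n$. Given
a finite set $G\subseteq E_n$ and $\varepsilon>0$, any two sufficiently late terms
are unitarily equivalent to within $\varepsilon$ on $G$. Otherwise two subsequences
would violate Theorem \ref{thm:unique}. Choose increasing finite sets
$G_i\subseteq E_i$ whose union meets each $E_n$ in a dense set. After passing to a
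subsequence and conjugating its terms one by one, we may assume that the $i$th and
$(i+1)$st terms agree to within $2^{-i}$ on $G_i$. The sequence then converges
pointwise on $\bigcup E_n$, and the limit extends to a homomorphism $\Phi:E\to F$.

Let $e$ and $x$ be as in Definition \ref{def:tend}. Unitaries tending to $1$ carry
$\varphi_\nu(e)$ to $\Phi(e)$ for large $\nu$, and so move $\varphi_\nu(x)$ into
the fixed corner $\Phi(e)F\Phi(e)$. Hence $[\Phi(e)]=\alpha_0[e]$ and
$\wh{\Phi(x)}=\lim\wh{\varphi_\nu(x)}=\alpha_T(\wh x)$. The classes $[e]$ generate
$K_0(A)$ and the functions $\wh x$ are dense, so $\Phi$ induces $\alpha$.
\end{proof}

\section{The non-stable part of the invariant}

For positive elements, write $x\precsim y$ if $x$ is a limit of elements $d^*yd$.
This relation is transitive, and it holds if $x\le y$. In a commutative algebra it
holds if $y$ is non-zero wherever $x$ is. Also, $\|x-y\|<\delta$ implies
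$(x-\delta)_+\precsim y$; see \cite[Section 2]{Ror92}. The next lemma is the form
of strict comparison that we need.

\begin{lemma}\label{lem:compare}
Let $x,y\in\Ped(F)$ be positive contractions with $\wh x<\wh y$. If $c\in F$ is
positive and $xc=c$, then $c\precsim y$.
\end{lemma}

\begin{proof}
Choose $0<\theta<1$ with $\wh x<\theta\wh y$. Let $q$ run through an approximate
unit of projections in $\bigcup F_m$. Then $qxq\to x$ and $\wh{qxq}\le\wh x$. Also
$\wh{qyq}\to\wh y$ in norm, because $y^{1/2}\in\Ped(F)$ and
\[
0\le\tau(y)-\tau(qyq)=\tau\bigl(y^{1/2}(1-q)y^{1/2}\bigr)
\le\|y^{1/4}(1-q)y^{1/4}\|\,\tau(y^{1/2}).
\]
Fix $q$ with $\|qxq-x\|<1-\theta$ and $\wh{qxq}<\theta\,\wh{qyq}$. Approximate
$qxq$ and $qyq$ by positive contractions in some $qF_mq$, and replace the second
approximant $y''$ by $(y''-\delta)_+$ for a suitable small $\delta$. This gives
positive contractions $x',y'\in qF_mq$ with
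\[
\|x'-x\|<1-\theta,\qquad y'\precsim qyq\precsim y,\qquad \wh{x'}<\theta\,\wh{y'} .
\]
By Lemma \ref{lem:stage}(1) we may assume that $\Tr x'(t)<\theta\Tr y'(t)$ for all
$t$. If $\lambda_l(x'(t))>\theta$, then $\Tr y'(t)>l$, and so
$\lambda_l(y'(t))>0$. By Lemma \ref{lem:diag} it follows that
$(x'-\theta)_+\precsim y'$. Finally $c\precsim(x'-\theta)_+$, since
\[
c^{1/2}(x'-\theta)_+c^{1/2}\ \ge\ c^{1/2}(x'-\theta)c^{1/2}
\ \ge\ (1-\theta-\|x'-x\|)\,c .\qedhere
\]
\end{proof}

From now on $A$ and $B$ are non-unital. Let $P$ be the multiplier
$1\otimes e_{11}$ of $F$, so that $B=PFP$. The subalgebra
$B^\sim=B+\mathbb C1$ of $F^\sim$ commutes with $P$.

\begin{lemma}\label{lem:corner}
Let $c\in F$ be a positive contraction and $0<\delta\le1$. If $u,v\in F^\sim$ are
unitaries with $\|(1-P)uc\|<\delta$ and $\|(1-P)vc\|<\delta$, then there is a
unitary $w\in B^\sim$ with $\|wuc-vc\|<4\sqrt\delta$.
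\end{lemma}

\begin{proof}
Put $z_0=vcu^*$ and $z=Pz_0P\in B$. Then $\|z-z_0\|<2\delta$, so
$\bigl\||z|-|z_0|\bigr\|\le\|z^*z-z_0^*z_0\|^{1/2}<2\sqrt\delta$. By (R1) we can
make $w|z|$ as close to $z$ as we like. Since $|z_0|=ucu^*$, this gives
$\|wuc-vc\|=\bigl\|w|z_0|-z_0\bigr\|<2\sqrt\delta+2\delta\le4\sqrt\delta$.
\end{proof}

\begin{prop}\label{prop:move}
Suppose that $\Phi:E\to F$ induces a compatible pair $\alpha$ with
$\alpha_T(\Aff'A)\subseteq\Aff'B$. Then $\Phi|_A$ is approximately unitarily
equivalent, with unitaries in $F^\sim$, to a homomorphism $A\to B$.
\end{prop}

\begin{proof}
Let $a\in A$ be a strictly positive contraction, and put $c=\Phi(a)$. We first show
that $\|(1-P)uc\|$ can be made arbitrarily small with $u\in F^\sim$ unitary.

Let $0<\varepsilon<1$. As $A$ is not unital, the spectrum of $a$ meets
$(0,\varepsilon)$. So there are non-negative $f,g\in C_c((0,1])$ with $f+g\le1$,
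$f(a)\ne0$, and $g=1$ on $[\varepsilon,1]$. The function
\[
\alpha_T\bigl(\wh{f(a)}+\wh{g(a)}\bigr)=\wh{f(c)}+\wh{g(c)}
\]
lies in $\Aff'B$ and is strictly larger than $\wh{g(c)}$. By the definition of
$\Aff'B$, there is a positive contraction $b\in\Ped(B)$ with $\wh{g(c)}<\wh b$.
Lemma \ref{lem:compare} gives $(c-\varepsilon)_+^2\precsim b$. So for a suitable
$d\in F$ the element $z=b^{1/2}d$ satisfies $\bigl\||z|-c\bigr\|<2\varepsilon$. By
(R1), choose a unitary $u\in F^\sim$ with $\bigl\|u|z|-z\bigr\|<\varepsilon$. Since
$Pz=z$, we get $\|(1-P)uc\|<3\varepsilon$.

Now choose unitaries $u_n$ with $\|(1-P)u_nc\|<4^{-n}$. Multiplying $u_n$ on the
left by a unitary of $B^\sim$ preserves this bound. So by Lemma \ref{lem:corner}
we may arrange, inductively, that $\|u_{n+1}c-u_nc\|<4\cdot2^{-n}$. Then $u_nc$
converges to an element of $PF$. Hence $u_n\Phi(x)u_n^*$ converges to an element of
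$PFP=B$ for all $x\in aAa$, and by density for all $x\in A$. The limit is the
required homomorphism.
\end{proof}

\section{The Isomorphism Theorem}

\begin{proof}[Proof of Theorem \ref{thm:hom}]
A homomorphism $A\to B$ preserves positive contractions and Pedersen ideals, so the
inclusion is necessary. It is sufficient by Propositions \ref{prop:stable} and
\ref{prop:move}.

Suppose that $\varphi,\psi:A\to B$ both induce $\alpha$. Proposition
\ref{prop:stable}, applied to $\varphi\otimes\id_\K$ and $\psi\otimes\id_\K$, gives
unitaries $v_n\in F^\sim$ with $v_n\varphi(x)v_n^*\to\psi(x)$ for $x\in A$. Let
$a\in A$ be a strictly positive contraction, and put $c=\varphi(a)$. Then
$(1-P)c=0$ and $\|(1-P)v_nc\|=\|(1-P)v_ncv_n^*\|\to0$. Lemma \ref{lem:corner} with
$u=1$ gives unitaries $w_n\in B^\sim$ with $\|w_nc-v_nc\|\to0$. Therefore
$w_n\varphi(x)w_n^*\to\psi(x)$ for $x\in aAa$, and so for all $x\in A$.
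\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iso}]
First, $\alpha_0^{-1}$ is positive. Indeed, if $\alpha_0(g)$ is positive and
non-zero, then $\wh g>0$. By Lemma \ref{lem:stage}(1), $g$ has a positive rank
function at some finite stage, so $g\ge0$. Thus $\alpha$ and $\alpha^{-1}$ are both
compatible pairs.

Suppose that one of the algebras, say $B$, is isomorphic to $\K$. Then
$K_0(A)\cong\mathbb Z$ has a minimal non-zero positive element. If
$E\not\cong\K$, Lemma \ref{lem:stage}(2) would split every non-zero projection into
two non-zero ones, which is impossible. So $E\cong\K$, and $A\cong\K$ as $A$ is
non-unital. Any isomorphism $A\to B$ induces $\alpha$, because $\mathbb Z$ has only
one order automorphism and the image of $K_0$ spans $\Aff T^+\K$.

Otherwise, Theorem \ref{thm:hom} provides $\varphi:A\to B$ and $\psi:B\to A$
inducing $\alpha$ and $\alpha^{-1}$. It also shows that $\psi\varphi$ and
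$\varphi\psi$ are approximately unitarily equivalent to the identity maps.
Elliott's intertwining argument \cite[Corollary 2.3.4]{Ror02} states that, for any
two such maps between separable C*-algebras, $\varphi$ is approximately unitarily
equivalent to an isomorphism. That isomorphism induces $\alpha$.
\end{proof}

\subsection{Equality of the non-stable parts is necessary}\label{sec:example}

Let $A$ be the limit of the algebras $M_{2^n-1}$ under the maps
$x\mapsto\diag(x,x,0)$, and let $B=A\otimes\K$. Both are simple and non-unital.
Both lie in $\CC$: tensor the blocks with $C[0,1]$, and let the connecting maps
factor through evaluation at $0$. Up to a scalar, $A$ has a single trace, equal to
$2^{-n}\Tr$ on $M_{2^n-1}$, and it has norm one. Evaluating at this trace gives
$\Aff'A=[0,1]$ and $\Aff'B=[0,\infty)$. So the canonical identification of the
stable invariants carries $\Aff'A$ into $\Aff'B$. But $A\not\cong B$, since $B$ has
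no non-zero bounded trace.

\end{document}
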